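\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\snr}{{\sf snr}}
\newcommand{\mmse}{{\sf mmse}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Gaussian and Fading Coherent Channels with Analog Inputs: Characterization and Optimization of the Distortion of Fixed-Delay Modulation at Unknown SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A modulation maps $k$ source samples to $n>k$ uses of a Gaussian channel whose signal-to-noise ratio ($\snr$) is known only to the receiver. With $\beta=n/k$, its mean-squared error is at least of order $\snr^{-\beta}$. How closely a single modulation can follow this bound is a question that goes back to Shannon and Ziv. The best earlier construction known to us loses a factor $\exp(\mathcal{O}(\sqrt{\log\snr}))$. We answer the question up to constant factors, for all $n>k$. Let $\Delta$ be a target curve such that $\snr^{a}\Delta(\snr)$ is non-increasing for some $a>1$. Then some modulation has error $\mathcal{O}(\Delta)$ if and only if
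\[
\int^{\infty}\big(\snr^{\beta}\Delta(\snr)\big)^{-\frac{1}{2\beta-1}}\,\frac{d\snr}{\snr}<\infty .
\]
In particular, a loss $(\log\snr)^t$ is attainable exactly when $t>2\beta-1$. We also find the exact order of the smallest loss over a finite range of $\snr$, and of the smallest average error over slowly fading coherent channels with several receive antennas. The converse integrates the I-MMSE identity and applies to every measurable modulation. The matching design is explicit.
\end{abstract}

\section{Introduction}

When $k$ samples of a continuous source are sent over $n$ uses of a Gaussian channel, a comparison of the rate-distortion function with the capacity shows that the mean-squared error at high signal-to-noise ratio obeys~\cite{Shannon49}:
\begin{equation}
D(\snr)\ \ge\ c\cdot\snr^{-\beta},\qquad \beta=n/k. \label{shannon}
\end{equation}
We call $\snr^{\beta}D(\snr)$ the \emph{loss} of a system. For $n=k$, linear modulation has bounded loss, and the transmitter need not know $\snr$~\cite{Goblick65}.

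The case $n>k$ is different. The classical schemes fold a long curve or surface into the signal space, with a distance between the folds that is tuned to the noise level~\cite{Shannon49},~\cite{Kotelnikov59}. They break down below the design point and improve only as $1/\snr$ above it. Ziv~\cite{Ziv70} considered modulations that do not depend on $\snr$ and showed, under a regularity condition, that they cannot follow \eqref{shannon}. Later work turned to dynamical systems~\cite{Chen98},~\cite{Vaishampayan03} and to layered codes~\cite{Santhi06},~\cite{Bhattad10}. For $k=1$, Taherzadeh and Khandani~\cite{Taherzadeh12} obtained a bounded loss with a family of modulations indexed by $\snr$. They also constructed a single modulation with
\begin{equation}
D(\snr)\ \le\ \snr^{-n}\exp\big(\mathcal{O}(\sqrt{\log\snr})\big). \label{tk}
\end{equation}
To our knowledge, \eqref{tk} is the best result at fixed delay, and the smallest loss of a single modulation has remained unknown.

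Converse results come from broadcasting a Gaussian source with unlimited delay. Reznic, Feder and Zamir~\cite{Reznic06} treated two receivers. Tian, Diggavi and Shamai~\cite{Tian11} showed that, for $K$ receivers, superposition coding with successive refinement is optimal within a factor $K$ in distortion. For receivers spaced 6 dB apart, their bounds place the smallest worst-case loss between the orders $K^{\beta-1}$ and $K^{\beta}$. Such converses hold for every block length, so they cannot detect a penalty caused by a fixed delay.

This paper determines the loss at fixed delay. The starting point is the method that Rodrigues~\cite{Rodrigues12} used for fading channels with finite constellations. There, the behavior at a given $\snr$ is recovered by integrating the I-MMSE identity~\cite{Guo05} over all higher values of $\snr$. The minimum mean-squared error (MMSE) is bounded with a minimum-distance estimator, and fading averages are read from a density near zero. That work does not consider analog sources. For them, the integrated identity turns out to be a finite budget that all noise levels must share, because each gap that protects the source at one noise level uses up entropy of the channel output. The new step is to find the least share that each level requires. We do so by expressing the gradient of the optimal estimator as a sum over higher values of $\snr$ and applying the Sobolev inequality.

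\subsection{Contributions}

\begin{itemize}
\item A converse for arbitrary modulations and an explicit design, which agree up to constant factors (Theorems \ref{converse} and \ref{direct}).
\item An integral test for the error curves of a single modulation (Theorem \ref{test}). It replaces the loss in \eqref{tk} by $(\log\snr)^{2n-1+\epsilon}$ for any $\epsilon>0$, and shows that $\epsilon=0$ is impossible.
\item The order $K^{2\beta-1}$ of the smallest worst-case loss over a range of $6K$ dB (Theorem \ref{range}). Since $2\beta-1>\beta$, every fixed delay is worse than unlimited delay by a factor that grows without bound with $K$.
\item The exact order of the smallest average error over slowly fading coherent channels (Theorem \ref{fading}).
\end{itemize}

\subsection{Organization}

Section \ref{model} gives the model, and Section \ref{characterization} states the two main bounds. Sections \ref{gaussian} and \ref{fadingsection} apply them to Gaussian and fading channels. Section \ref{designs} constructs the modulation, and Section \ref{conclusions} concludes. The appendices prove the converse.

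\subsection{Notation}

Logarithms are natural unless a base is shown. The symbol $|\cdot|$ is the Euclidean or Frobenius norm, $h$ is differential entropy and $H$ is discrete entropy. We write $A\lesssim A'$ if $A\le CA'$, and $A\asymp A'$ if also $A'\lesssim A$. Constants may depend on $k$, $n$, the constant $B$ in \eqref{source}, the slope $a$ in Theorem \ref{converse} and the fading law. They never depend on the modulation, on $\snr$ or on the range of $\snr$.

\section{System Model}
\label{model}

Fix integers $n>k\ge1$ and put
\[
\beta=n/k,\qquad \gamma=2\beta-1 .
\]
The source $S\in\R^k$ has a density that satisfies
\begin{equation}
p_S(s)\le B(1+|s|)^{-k-3}. \label{source}
\end{equation}
Gaussian and uniform sources are included. A \emph{modulation} is a measurable map $f:\R^k\to\R^n$ with $\E|f(S)|^2\le1$. The receiver knows $\snr$ and observes
\[
Y=X+\snr^{-1/2}Z,\qquad X=f(S),
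\]
where $Z\sim\mathcal{N}(0,I_n)$ is independent of $S$. The errors in estimating the source and the channel input are
\[
D(\snr)=\E\big|S-\E[S|Y]\big|^2,\qquad \mmse(\snr)=\E\big|X-\E[X|Y]\big|^2 .
\]

The function $D$ is non-increasing, so it is enough to study it in steps of 6 dB. For an integer $j\ge0$, let $Y_j$ be the output at $\snr=4^j$, where the noise has standard deviation $\sigma_j=2^{-j}$. Write $p_j$ for the density of $Y_j$, and put
\[
g_j(y)=\E[S|Y_j=y],\qquad D_j=D(4^j).
\]
The functions $p_j$ and $g_j$ are smooth, and $p_j$ is positive and bounded.

\section{Characterization of the Distortion}
\label{characterization}

The analysis uses three quantities:
\[
\eta_j=n-4^j\,\mmse(4^j),\qquad
G_j=\frac12\int_1^{4^j}\Big(\frac n\xi-\mmse(\xi)\Big)d\xi,\qquad
T_j=\E|\nabla g_j(Y_j)| .
\]
The first measures how much structure of the signal set is visible at noise level $\sigma_j$. The second is the output entropy used up by that level. The third is the average sensitivity of the optimal receiver.

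The procedure is as follows. We first relate $\eta_j$ to the increments of $G_j$, and $G_j$ to the loss. We then show that small values of $\eta$ force the estimator to vary slowly and the output density to be nearly flat. Finally, we show that a slowly varying estimator on a nearly flat density cannot reproduce the source. Hence a small loss requires large values of $\eta$, which cannot be afforded at many noise levels.

\begin{lemma}
\label{entropy}
We have $\eta_j=\sigma_j^2\int|\nabla p_j|^2/p_j\in[0,n]$ and $G_j=h(p_0)-h(p_j)\ge0$. Moreover,
\begin{equation}
\tfrac38\eta_j\le G_{j+1}-G_j\le\min\{\tfrac32\eta_{j+1},\,n\log2\}, \label{increment}
\end{equation}
and, for $j\ge1$,
\begin{equation}
\int\big(\sqrt{p_j}-\sqrt{p_{j-1}}\big)^2\le\eta_j. \label{hellinger}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

The next lemma refines \eqref{shannon}. It shows that entropy used up at coarse levels increases the loss at all finer levels.

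\begin{lemma}
\label{moment}
We have $e^{2G_j/k}\lesssim\int p_j^{1+2/k}\lesssim4^{\beta j}D_j$.
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The sensitivity of the receiver can be summed over higher values of $\snr$, as the mutual information is in~\cite{Rodrigues12}. When $\eta$ is small, the resulting bound gains a factor $\sqrt\eta$ over the direct one.

\begin{lemma}
\label{gradient}
We have
\[
T_j\le\frac{\sqrt{nD_j}}{\sigma_j}\qquad\text{and}\qquad T_j\le T_{j+1}+\frac{2\sqrt{\eta_{j+1}D_j}}{\sigma_j}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

The Cauchy--Schwarz inequality gives $\int|\nabla p_j|\le\sqrt{\eta_j}/\sigma_j$, which is too weak for a sharp result. The square root disappears if we discard the small fluctuations of $p_j$ and keep only the large ones.

\begin{lemma}
\label{flat}
There is a constant $\omega_*\in(0,1]$ with the following property. Suppose that $2^{-j}\le\omega\le\omega_*$ and that $\eta_i\le2^{(j-i)/4}\omega$ for $1\le i\le j$. Then there is a smooth probability density $q$ on $\R^n$ such that
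\[
q\lesssim p_j,\qquad \int|\nabla q|\lesssim\frac{\omega}{\sigma_j},\qquad
-h(q)\ge G_j-C-C\omega^{1/4}\log\big(2+4^{\beta j}D_j\big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

The last lemma is isoperimetric. Rounding the estimate to precision $V$ cuts the output space into pieces of small probability, and these pieces must have a large total boundary.

\begin{lemma}
\label{sobolev}
For every smooth probability density $q\lesssim p_j$ and every $V>0$,
\[
e^{-h(q)/n}\,(V^2+D_j)^{-\frac1{2\beta}}\lesssim\int|\nabla q|+\frac{T_j}{V}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix E.
\end{IEEEproof}

We can now state the two main bounds. The same sum governs both.

\begin{theorem}
\label{converse}
Let $a>1$, and let $\mathcal{J}$ be a finite or infinite set of consecutive non-negative integers. Let $(\Delta_j)_{j\in\mathcal{J}}$ be positive numbers such that $4^{aj}\Delta_j$ is non-increasing. If some modulation satisfies $D_j\le\Delta_j$ for all $j\in\mathcal{J}$, then
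\[
\sum_{j\in\mathcal{J}}\big(4^{\beta j}\Delta_j\big)^{-\frac1{2\beta-1}}\lesssim1 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix F.
\end{IEEEproof}

\begin{theorem}
\label{direct}
Let $\mathcal{J}$ be any set of non-negative integers, and let $(\Delta_j)_{j\in\mathcal{J}}$ be positive numbers such that
\begin{equation}
\sum_{j\in\mathcal{J}}\big(4^{\beta j}\Delta_j\big)^{-\frac1{2\beta-1}}\le1 . \label{budget}
\end{equation}
Then some modulation satisfies $D_j\lesssim\Delta_j$ for all $j\in\mathcal{J}$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{designs}.
\end{IEEEproof}

The slope condition in Theorem \ref{converse} says that the target improves faster than linear modulation does, which is the purpose of bandwidth expansion. The condition concerns the target only. The actual error curve of the modulation may be irregular.

\section{The Canonical Gaussian Channel}
\label{gaussian}

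We first determine how fast the error of one modulation can decay.

\begin{theorem}
\label{test}
Let $\Delta$ be a positive function such that, for some $a>1$, the function $\snr^a\Delta(\snr)$ is non-increasing for large $\snr$. There is a modulation with $D(\snr)=\mathcal{O}(\Delta(\snr))$ as $\snr\to\infty$ if and only if
\begin{equation}
\int^{\infty}\big(\snr^{\beta}\Delta(\snr)\big)^{-\frac1{2\beta-1}}\,\frac{d\snr}{\snr}<\infty. \label{integral}
\end{equation}
\end{theorem}

\begin{IEEEproof}
For large $j$ and $4^j\le\snr\le4^{j+1}$, monotonicity gives
\[
4^{\beta j}\Delta(4^{j+1})\le\snr^\beta\Delta(\snr)\le4^{\beta(j+1)}\Delta(4^j).
\]
So \eqref{integral} is equivalent to the convergence of $\sum_j(4^{\beta j}\Delta(4^j))^{-1/\gamma}$. Necessity follows from Theorem \ref{converse}, with $\Delta_j$ a multiple of $\Delta(4^j)$. For sufficiency, apply Theorem \ref{direct} with $\Delta_j$ a large multiple of $\Delta(4^{j+1})$. On $[4^j,4^{j+1}]$ this gives $D(\snr)\le D_j=\mathcal{O}(\Delta(4^{j+1}))=\mathcal{O}(\Delta(\snr))$.
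\end{IEEEproof}

Thus every modulation satisfies
\[
\limsup_{\snr\to\infty}\frac{\snr^{\beta}D(\snr)}{(\log\snr\cdot\log\log\snr)^{2\beta-1}}=\infty .
\]
This statement becomes false if the exponent of $\log\log\snr$ is increased by any positive amount. For one sample and two channel uses, an error $\mathcal{O}(\snr^{-2}(\log\snr)^t)$ is attainable if and only if $t>3$.

We next consider a transmitter that knows only that $\snr$ lies in a given interval.

\begin{theorem}
\label{range}
Uniformly over $\snr_0\ge1$ and $\snr_1\ge4\,\snr_0$,
\[
\inf_f\ \sup_{\snr_0\le\snr\le\snr_1}\snr^{\beta}D(\snr)\ \asymp\ \Big(\log\frac{\snr_1}{\snr_0}\Big)^{2\beta-1}.
\]
\end{theorem}

\begin{IEEEproof}
The interval contains $K\asymp\log(\snr_1/\snr_0)$ points of the form $4^j$. If the supremum equals $L$, then Theorem \ref{converse} with $\Delta_j=L4^{-\beta j}$ and $a=\beta$ gives $KL^{-1/\gamma}\lesssim1$.

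Conversely, let $\mathcal{J}$ consist of the $K'\asymp K$ integers from $\lfloor\log_4\snr_0\rfloor$ to $\lfloor\log_4\snr_1\rfloor$. Apply Theorem \ref{direct} with $\Delta_j=(K')^{\gamma}4^{-\beta j}$, and use the monotonicity of $D$.
\end{IEEEproof}

In decibels, an uncertainty of $\Theta\ge10$ dB in the signal-to-noise ratio costs $10(2\beta-1)\log_{10}\Theta+\mathcal{O}(1)$ dB in distortion. The constants depend on $k$ and $n$, so there is no conflict with the smaller loss that is possible with unlimited delay~\cite{Tian11}.

\section{Fading Coherent Channels}
\label{fadingsection}

Suppose now that the signal-to-noise ratio is $\rho\cdot\snr$. The gain $\rho$ is random, independent of $S$ and $Z$, constant over the $n$ channel uses and known only to the receiver. We assume that it has a density with
\begin{equation}
p_\rho(t)\asymp t^{d-1},\qquad 0<t\le1, \label{diversity}
\end{equation}
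for some diversity order $d>0$. After maximum-ratio combining, this covers one transmit and $n_r$ receive antennas with $d=n_r$. The fading may be Rayleigh, Ricean, or Rayleigh with non-singular receive correlation (see~\cite[Secs. IV and V]{Rodrigues12}).

The modulation may now depend on the average value $\snr$, and the quantity of interest is
\[
\overline{D}(\snr)=\inf_f\E\,D(\rho\cdot\snr).
\]
With unlimited delay, its exponent is known to be $\min(\beta,d)$ for Rayleigh fading~\cite{Gunduz08}. The next theorem gives the exact order at fixed delay.

\begin{theorem}
\label{fading}
For $\snr\ge4$,
\[
\overline{D}(\snr)\asymp
\begin{cases}
\snr^{-\min(\beta,d)}, & d\ne\beta,\\
\snr^{-\beta}(\log\snr)^{2\beta}, & d=\beta .
\end{cases}
\]
\end{theorem}

\begin{IEEEproof}
Define $J$ by $4^J\le\snr<4^{J+1}$. Put $c_j=4^{(d-\beta)j}$ and $\Lambda_j=4^{\beta j}D_j$, so that $\Lambda_j\gtrsim1$ by Lemma \ref{moment}. For every modulation, \eqref{diversity} and the monotonicity of $D$ give
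\begin{equation}
\E\,D(\rho\cdot\snr)\asymp\snr^{-d}\sum_{j=0}^Jc_j\Lambda_j . \label{average}
\end{equation}
For the lower bound in \eqref{average}, use the events $4^{j-1}<\rho\,\snr\le4^j$. For the upper bound, use the events $4^j\le\rho\,\snr<4^{j+1}$ with $0\le j<J$, together with $\rho\,\snr\ge4^J$ and $\rho\,\snr<1$. On the last event, $D\le\E|S|^2\lesssim\Lambda_0$.

Apply Theorem \ref{direct} with $\Delta_j=4^{-\beta j}\lambda_j^{-\gamma}$, where $\lambda_j=c_j^{1/(2\beta)}/\sum_{i=0}^Jc_i^{1/(2\beta)}$. This gives a modulation with
\[
\sum_{j=0}^Jc_j\Lambda_j\lesssim\Big(\sum_{j=0}^Jc_j^{1/(2\beta)}\Big)^{2\beta},
\]
which proves the upper bound of the theorem in all cases. For $d\ne\beta$, the term $j=0$ or $j=J$ of \eqref{average} proves the lower bound.

Let $d=\beta$ and take any modulation. Put $a=(1+\beta)/2$ and $\Delta_j=\max_{j\le i\le J}4^{a(i-j)}D_i$. These numbers satisfy the hypotheses of Theorem \ref{converse}, so $L_j=4^{\beta j}\Delta_j$ obeys $\sum_jL_j^{-1/\gamma}\lesssim1$. Also $L_j\le\sum_{i=j}^J4^{-(\beta-a)(i-j)}\Lambda_i$, whence $\sum_jL_j\lesssim\sum_j\Lambda_j$. H\"older's inequality now yields
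\[
(J+1)^{2\beta}\le\Big(\sum_{j=0}^JL_j\Big)\Big(\sum_{j=0}^JL_j^{-1/\gamma}\Big)^{\gamma}\lesssim\sum_{j=0}^J\Lambda_j ,
\]
and \eqref{average} completes the proof.
\end{IEEEproof}

\section{Designs}
\label{designs}

We now prove Theorem \ref{direct}. The design starts from the interleaving of digits, which Shannon discussed in~\cite{Shannon49}. Taherzadeh and Khandani~\cite{Taherzadeh12} protect the interleaved digits with guard digits, and each guard digit removes a fixed fraction of the volume of the signal set. We use gaps that are narrow compared with the cells they separate. The signal set is then a Cantor set of positive volume. Related constructions in analysis go back to Whitney~\cite{Whitney35}.

\subsection{The Modulation}

Expand each coordinate of $s\in[0,1)^k$ in base $2^n$, using terminating expansions when there is a choice. The $m$th digits of the $k$ coordinates form $nk$ bits. Regroup these bits as the $m$th digits, in base $2^k$, of $n$ numbers. This defines a map $\Phi:[0,1)^k\to[0,1]^n$ that carries the uniform law to the uniform law.

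For $m\ge1$ and $j\in\mathcal{J}$, put
\[
\ell_m=2^{-km},\qquad b_j=\sigma_j\big(4^{\beta j}\Delta_j\big)^{1/\gamma},\qquad
w_m=\sum_{j\in\mathcal{J}:\ b_j\le\ell_m}\sigma_j\sqrt{\ell_m/b_j}.
\]
Here $\ell_m$ is the side of a cell of level $m$, and $w_m$ is the gap inserted between such cells. Cells of side at least $b_j$ are protected against noise of size $\sigma_j$. By \eqref{budget}, $\sum_j\sigma_j/b_j\le1$, and so
\[
\sum_m\frac{w_m}{\ell_m}=\sum_j\frac{\sigma_j}{b_j}\sum_{m:\ \ell_m\ge b_j}\sqrt{\frac{b_j}{\ell_m}}\le\frac1{1-2^{-1/2}}<4 .
\]
The increasing function
\[
\Psi(x)=x+\sum_{m\ge1}w_m\lfloor x/\ell_m\rfloor
\]
therefore maps $[0,1]$ into $[0,5]$. Let $\lfloor s\rfloor$ and $\{s\}$ be the coordinatewise integer and fractional parts of $s$. The modulation is
\[
f(s)=c\,\Big(6\,(\lfloor s\rfloor,0)+\Psi\big(\Phi(\{s\})\big)\Big),
\]
where $(\lfloor s\rfloor,0)\in\R^k\times\R^{n-k}$ and $\Psi$ acts on each coordinate. By \eqref{source}, a constant $c\in(0,1]$ that depends only on $k$, $n$ and $B$ meets the power constraint.

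\subsection{The Estimator and Its Error}

Let $\Omega$ be the set of $s$ for which no coordinate of $\Phi(\{s\})$ is a dyadic rational. Then $S\in\Omega$ almost surely. Fix a sequence in $\Omega$ whose image is dense in $f(\Omega)$. For $j\in\mathcal{J}$, let $\hat S$ be the first term of this sequence with
\[
|Y_j-f(\hat S)|\le{\rm dist}(Y_j,f(\Omega))+\sigma_j .
\]
Then
\[
|f(\hat S)-f(S)|\le c\,\sigma_jR,\qquad R=(2|Z|+1)/c .
\]
The variable $R\ge1$ is independent of $S$ and has finite moments of all orders. There are two kinds of error.

\emph{i) The integer parts differ.} Let $t\ge1$ be the largest absolute difference between their coordinates. Then $\sigma_jR\ge6t-5\ge t$, so $|\hat S-S|^2\lesssim t^2\le(\sigma_jR)^{2\beta}$.

\emph{ii) The integer parts agree, and the digits first differ in position $m$.} Then $|\hat S-S|^2\lesssim2^{-2nm}=\ell_m^{2\beta}$. Some coordinate $x$ of $\Phi(\{S\})$ and the same coordinate $\hat x$ of $\Phi(\{\hat S\})$ are separated by a multiple of $\ell_m$. Hence
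\[
\sigma_jR\ge|\Psi(x)-\Psi(\hat x)|\ge{\rm dist}(x,\ell_m\mathbb{Z})+w_m .
\]
The inequality $\sigma_jR\ge w_m$ forces $\ell_m\le b_jR^2$, because either $\ell_m<b_j$ or $w_m\ge\sigma_j\sqrt{\ell_m/b_j}$. By \eqref{source}, $\{S\}$ has a bounded density, and so does $\Phi(\{S\})$. Given $R$, the probability that one of its coordinates lies within $\sigma_jR$ of $\ell_m\mathbb{Z}$ is therefore $\lesssim\sigma_jR/\ell_m$.

Adding the two contributions gives
\[
D_j\lesssim\sigma_j^{2\beta}\,\E R^{2\beta}+\E\Big[\sigma_jR\sum_{m:\ \ell_m\le b_jR^2}\ell_m^{2\beta-1}\Big]
\lesssim\sigma_j^{2\beta}+\sigma_jb_j^{\gamma}.
\]
Finally, $\sigma_jb_j^{\gamma}=\Delta_j$, and \eqref{budget} implies $\sigma_j^{2\beta}\le\Delta_j$. This proves Theorem \ref{direct}.

\section{Conclusions}
\label{conclusions}

The integrated I-MMSE identity determines, up to constants, how well a modulation of fixed delay can serve many noise levels. A loss $L$ over one step of 6 dB uses a share of order $L^{-1/(2\beta-1)}$ of a fixed budget. The consequences are:
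\begin{itemize}
\item A single modulation can have loss $\mathcal{O}((\log\snr)^t)$ if and only if $t>2\beta-1$.
\item Over $K$ consecutive steps, the smallest worst-case loss has order $K^{2\beta-1}$.
\item Under slow fading with diversity order $\beta$, the smallest average error has order $\snr^{-\beta}(\log\snr)^{2\beta}$.
\end{itemize}
We have not determined the constants or their dependence on the delay. For targets that violate the slope condition, only the sufficient condition of Theorem \ref{direct} is claimed.

\section*{Appendix A\\Proof of Lemma \ref{entropy}}

Let $p$ be the density of $Y$, and let $F(\snr)=\int|\nabla p|^2/p$ be its Fisher information. Differentiating the Gaussian kernel gives $\nabla\log p(Y)=-\sqrt{\snr}\,\E[Z|Y]$. Since $Z-\E[Z|Y]=-\sqrt{\snr}\,(X-\E[X|Y])$, we obtain
\[
\frac{F(\snr)}{\snr}=\E\big|\E[Z|Y]\big|^2=n-\snr\cdot\mmse(\snr)\in[0,n].
\]
The I-MMSE identity~\cite{Guo05} states that $\frac{d}{d\snr}I(X;Y)=\frac12\mmse(\snr)$ when $\E|X|^2<\infty$. Together with $h(Y)=I(X;Y)+\frac n2\log(2\pi e/\snr)$, it gives $G_j=h(p_0)-h(p_j)$. Also,
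\[
G_{j+1}-G_j=\int_{4^j}^{4^{j+1}}\frac{F(\xi)}{2\xi^2}\,d\xi .
\]
Fisher information does not increase under convolution~\cite{Stam59}, so $F$ is non-decreasing. This fact and $F(\xi)\le n\xi$ give \eqref{increment}.

Next, $p_{j-1}=\E\,p_j(\cdot-U)$ with $U\sim\mathcal{N}(0,3\sigma_j^2I_n)$. The squared Hellinger distance is convex in each argument, so
\[
\int\big(\sqrt{p_j}-\sqrt{p_{j-1}}\big)^2\le\E\int\Big(\sqrt{p_j}-\sqrt{p_j(\cdot-U)}\Big)^2\le\E\int\big(U\cdot\nabla\sqrt{p_j}\big)^2=\tfrac34\eta_j .
\]

\section*{Appendix B\\Proof of Lemma \ref{moment}}

Let $\mu$ be a measure on $\R^k$ with mass $M$ and density at most $b$. A ball of volume $M/(2b)$ holds at most half of the mass. Hence, for every $s_0$,
\begin{equation}
\int|s-s_0|^2\,d\mu(s)\gtrsim M^{1+2/k}\,b^{-2/k}. \label{spread}
\end{equation}
The conditional density of $S$ given $Y_j=y$ is at most $B(2\pi\sigma_j^2)^{-n/2}/p_j(y)$. So \eqref{spread} gives
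\[
D_j\gtrsim\int p_j\,(\sigma_j^np_j)^{2/k}=4^{-\beta j}\int p_j^{1+2/k}.
\]
By Jensen's inequality, $\int p_j^{1+2/k}\ge e^{-2h(p_j)/k}=e^{2(G_j-h(p_0))/k}$. The power constraint gives $h(p_0)\le C$.

\section*{Appendix C\\Proof of Lemma \ref{gradient}}

Let $\varphi_\sigma$ be the density of $\mathcal{N}(0,\sigma^2I_n)$, and put $u_j(y)=p_j(y)g_j(y)=\E[S\,\varphi_{\sigma_j}(y-X)]$. Since $\E|S|<\infty$, both $u_j$ and $p_j$ have bounded derivatives, which may be taken under the expectation. We have
\begin{equation}
p_j\nabla g_j=\nabla u_j-g_j\otimes\nabla p_j. \label{quotient}
\end{equation}
This gives
\[
\nabla g_j(Y_j)=\sigma_j^{-2}\,\E\big[(S-g_j(Y_j))\otimes(X-Y_j)\,\big|\,Y_j\big],
\]
a form of the identity of Hatsell and Nolte~\cite{Hatsell71}. The first bound follows from the Cauchy--Schwarz inequality.

For the second, couple the outputs by $Y_j=Y_{j+1}+U$, where $U\sim\mathcal{N}(0,\tau^2I_n)$ is independent of $(S,Y_{j+1})$ and $\tau^2=3\sigma_{j+1}^2$. Then $\nabla p_j=\varphi_\tau*\nabla p_{j+1}$ and
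\[
\nabla u_j=\varphi_\tau*\big(p_{j+1}\nabla g_{j+1}+g_{j+1}\otimes\nabla p_{j+1}\big).
\]
Substitute these in \eqref{quotient} and divide by $p_j$. The result is
\[
\nabla g_j(Y_j)=\E\Big[\nabla g_{j+1}(Y_{j+1})+\big(g_{j+1}(Y_{j+1})-g_j(Y_j)\big)\otimes\nabla\log p_{j+1}(Y_{j+1})\,\Big|\,Y_j\Big].
\]
Since $S\to Y_{j+1}\to Y_j$ is a Markov chain, $\E|g_{j+1}(Y_{j+1})-g_j(Y_j)|^2=D_j-D_{j+1}\le D_j$. Also, $\E|\nabla\log p_{j+1}(Y_{j+1})|^2=4\eta_{j+1}/\sigma_j^2$. Taking norms and applying the Cauchy--Schwarz inequality gives the second bound.

\section*{Appendix D\\Proof of Lemma \ref{flat}}

Let $W=\lfloor\log_2(1/\omega)\rfloor\le j$ and $p=p_{j-W}$. In this appendix, $i$ ranges over $j-W<i\le j$. Put
\[
r_i=\log(p_i/p_{i-1}),\qquad \delta_i=2^{-(j-i)/8}.
\]
Fix a smooth function $\vartheta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define
\[
\chi=\prod_i\vartheta(r_i/\delta_i),\qquad q_0=\chi p .
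\]
The sum $\sum_i\delta_i$ is bounded by an absolute constant. Hence $p_{j-W},\ldots,p_j$ are all comparable on the set
\[
A=\{|r_i|\le2\delta_i\text{ for all }i\}.
\]
Both $\chi$ and $\nabla\chi$ vanish outside $A$. In particular, $q_0\lesssim p_j$.

\emph{Mass.} Where $|r_i|>\delta_i$, we have $(\sqrt{p_i}-\sqrt{p_{i-1}})^2\gtrsim\delta_i^2p_{i-1}$. So \eqref{hellinger} gives
\begin{equation}
\int_{|r_i|>\delta_i}p_{i-1}\lesssim\frac{\eta_i}{\delta_i^2}\le2^{(j-i)/2}\omega. \label{rare}
\end{equation}
At a point where $\chi<1$, take the smallest $i$ with $|r_i|>\delta_i$. At that point $p\lesssim p_{i-1}$. Summing \eqref{rare} over $i$ gives
\begin{equation}
\int(1-\chi)p\lesssim2^{W/2}\omega\le\sqrt\omega. \label{mass}
\end{equation}
We choose $\omega_*$ so small that the left side is at most $1/2$.

\emph{Gradient.} By Lemma \ref{entropy}, $\int|\nabla p|\le\sqrt n/\sigma_{j-W}\lesssim\omega/\sigma_j$. On $A$ we have $p\lesssim\min(p_i,p_{i-1})$, so the monotonicity of Fisher information gives $\int_Ap|\nabla r_i|^2\lesssim\eta_i/\sigma_i^2$. The Cauchy--Schwarz inequality and \eqref{rare} then yield
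\[
\int p|\nabla\chi|\lesssim\sum_i\frac1{\delta_i}\int_{A\cap\{|r_i|>\delta_i\}}p\,|\nabla r_i|
\lesssim\sum_i\frac{\eta_i}{\delta_i^2\sigma_i}
\le\frac\omega{\sigma_j}\sum_i2^{-(j-i)/2}.
\]
Thus $\int|\nabla q_0|\lesssim\omega/\sigma_j$.

\emph{Entropy.} Since $\chi\log\chi\ge-1$,
\[
\int q_0\log q_0\ge-h(p)-\int(1-\chi)\,p\log^+p-1 .
\]
By \eqref{increment}, $G_j-G_{j-W}\lesssim\sum_i\eta_i\lesssim2^{W/4}\omega\le1$. Hence $-h(p)=G_{j-W}-h(p_0)\ge G_j-C$.

Convolution with a probability density does not increase Lebesgue norms, so Lemma \ref{moment} gives $\int p^{1+2/k}\lesssim4^{\beta j}D_j$. The function $t\mapsto\log^2(e+t)$ is concave on $[0,\infty)$. Jensen's inequality, applied to $p^{2/k}$ under the law $p$, gives
\[
\int p\,(\log^+p)^2\lesssim\log^2\big(2+4^{\beta j}D_j\big).
\]
Combining this with \eqref{mass} and the Cauchy--Schwarz inequality, we obtain
\[
\int q_0\log q_0\ge G_j-\kappa,\qquad \kappa=C+C\omega^{1/4}\log\big(2+4^{\beta j}D_j\big).
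\]

Finally, let $M=\int q_0\in[1/2,1]$ and $q=q_0/M$. The first two claims carry over to $q$. Since $G_j\ge0$, we also have $-h(q)\ge(G_j-\kappa)/M\ge G_j-2\kappa$.

\section*{Appendix E\\Proof of Lemma \ref{sobolev}}

The Sobolev inequality states that $\|w\|_{n/(n-1)}\le C_n\int|\nabla w|$ for $w\in W^{1,1}(\R^n)$ and $n\ge2$~\cite{Evans92}. If $w$ is a probability density, Jensen's inequality gives $\|w\|_{n/(n-1)}\ge e^{-h(w)/n}$. Hence
\begin{equation}
e^{-h(w)/n}\lesssim\int|\nabla w|. \label{logsobolev}
\end{equation}

We may assume that $\int|\nabla q|<\infty$. Fix a smooth $\psi\ge0$, compactly supported in $(-1,1)^k$, whose integer translates sum to one. For $\nu\in\mathbb{Z}^k$, put
\[
\psi_\nu(s)=\psi(s/V-\nu),\qquad q_\nu=q\cdot\psi_\nu(g_j),\qquad M_\nu=\int q_\nu .
\]
Each point lies in the supports of at most $2^k$ of the functions $\psi_\nu$. Since $q\lesssim p_j$, it follows that
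\begin{equation}
\sum_\nu\int|\nabla q_\nu|\lesssim\int|\nabla q|+\frac{T_j}V. \label{perimeter}
\end{equation}

Let $(Y',N)$ have joint density $q_\nu(y)$, so that $Y'$ has density $q$. The entropies below are finite, because $q$ is bounded and both $Y'$ and $N$ have finite second moments. Apply \eqref{logsobolev} to each $q_\nu/M_\nu$ with $M_\nu>0$, and use Jensen's inequality. This gives
\begin{equation}
e^{-h(Y'|N)/n}\le\sum_\nu M_\nu e^{-h(q_\nu/M_\nu)/n}\lesssim\sum_\nu\int|\nabla q_\nu|. \label{pieces}
\end{equation}
Moreover,
\begin{equation}
h(Y'|N)=h(q)-H(N)+H(N|Y')\le h(q)-H(N)+k\log2. \label{chain}
\end{equation}

It remains to bound $H(N)$ from below. Define the measure $\mu_\nu(A)=\E[\psi_\nu(g_j(Y_j))\,1\{S\in A\}]$. Its density is at most $B$, and its mass is $\int p_j\psi_\nu(g_j)\gtrsim M_\nu$. By \eqref{spread},
\[
\sum_\nu M_\nu^{1+2/k}\lesssim\sum_\nu\E\big[\psi_\nu(g_j(Y_j))\,|S-V\nu|^2\big]\le2D_j+2kV^2 .
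\]
Jensen's inequality now gives
\[
H(N)\ge-\frac k2\log\sum_\nu M_\nu^{1+2/k}\ge-\frac k2\log(V^2+D_j)-C .
\]
Since $k/(2n)=1/(2\beta)$, the lemma follows from \eqref{perimeter}, \eqref{pieces} and \eqref{chain}.

\section*{Appendix F\\Proof of Theorem \ref{converse}}

The constants do not depend on $\mathcal{J}$, so we may assume that $\mathcal{J}$ has a largest element $J$. Put $L_j=4^{\beta j}\Delta_j$. By Lemma \ref{moment},
\begin{equation}
1\le e^{2G_j/k}\lesssim L_j,\qquad j\in\mathcal{J}. \label{volume}
\end{equation}
Let $\tilde\eta_0=\tilde\eta_J=n$, and let $\tilde\eta_i=\eta_i$ for $0<i<J$. Thus $\eta_i\le\tilde\eta_i$ for $0\le i\le J$. Define
\[
\alpha=\min\{1/4,\,a-1\},\qquad \omega_j=\max_{0\le i\le J}2^{-\alpha|i-j|}\,\tilde\eta_i .
\]
The term $i=0$ shows that $\omega_j\ge2^{-j}$.

\emph{Step 1: the sensitivity of the receiver.} Iterating Lemma \ref{gradient} from $j\in\mathcal{J}$ up to $J$ gives
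\[
T_j\le\sum_{i=j}^{J-1}\frac{2\sqrt{\tilde\eta_{i+1}\Delta_i}}{\sigma_i}+\frac{\sqrt{\tilde\eta_J\Delta_J}}{\sigma_J}.
\]
For $j\le i\le J$, the slope condition gives $\sqrt{\Delta_i}/\sigma_i\le2^{-(a-1)(i-j)}\sqrt{\Delta_j}/\sigma_j$. Also, $\tilde\eta_i\le2^{(a-1)(i-j)}\omega_j$. The terms are therefore dominated by a geometric series, and
\begin{equation}
T_j\lesssim\frac{\sqrt{\omega_j\Delta_j}}{\sigma_j}. \label{sensitivity}
\end{equation}

\emph{Step 2: the share of one noise level.} We claim that
\begin{equation}
\omega_j\gtrsim L_j^{-1/\gamma}\,e^{G_j/(k\gamma)},\qquad j\in\mathcal{J}. \label{share}
\end{equation}
By \eqref{volume}, there is a constant $c_*>0$ with $c_*L_j^{-1/(2\gamma)}\le\omega_*$ for all $j\in\mathcal{J}$. If $\omega_j\ge c_*L_j^{-1/(2\gamma)}$, then \eqref{share} holds, because \eqref{volume} gives $e^{G_j/(k\gamma)}\lesssim L_j^{1/(2\gamma)}$.

Otherwise, Lemma \ref{flat} applies with $\omega=\omega_j$. Its error term is bounded, since
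\[
\omega_j^{1/4}\log\big(2+4^{\beta j}D_j\big)\lesssim L_j^{-1/(8\gamma)}\log(2+L_j)\lesssim1 .
\]
We obtain a density $q\lesssim p_j$ with $-h(q)\ge G_j-C$ and $\int|\nabla q|\lesssim\omega_j/\sigma_j$. Take $V=\sqrt{\Delta_j/\omega_j}$. Then $D_j\le V^2$, and \eqref{sensitivity} gives $T_j/V\lesssim\omega_j/\sigma_j$. Lemma \ref{sobolev} yields
\[
e^{G_j/n}\Big(\frac{\omega_j}{\Delta_j}\Big)^{\frac1{2\beta}}\lesssim\frac{\omega_j}{\sigma_j}.
\]
Raising both sides to the power $2\beta$ gives $e^{2G_j/k}\lesssim L_j\,\omega_j^{\gamma}$. Since $G_j\ge0$, this implies \eqref{share}.

\emph{Step 3: the total budget.} Let $\theta=\min\{1/(k\gamma),\,\alpha/(2n)\}$. By \eqref{increment}, $|G_{i+1}-G_j|\le(|i-j|+1)\,n\log2$. Hence $e^{-\theta G_j}\lesssim2^{\alpha|i-j|/2}e^{-\theta G_{i+1}}$. Bounding the maximum in $\omega_j$ by a sum, we obtain from \eqref{share}
\[
\sum_{j\in\mathcal{J}}L_j^{-1/\gamma}\lesssim\sum_{j\in\mathcal{J}}\omega_je^{-\theta G_j}\lesssim\sum_{i=0}^J\tilde\eta_i\,e^{-\theta G_{i+1}} .
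\]
The sequence $G_i$ is non-decreasing and starts at zero. By \eqref{increment} again, the last sum is at most
\[
2n+\frac83\sum_{i\ge0}(G_{i+1}-G_i)\,e^{-\theta G_{i+1}}\le2n+\frac83\int_0^\infty e^{-\theta t}\,dt=2n+\frac8{3\theta}.
\]
This proves the theorem.

\begin{thebibliography}{99}

\bibitem{Shannon49} C. E. Shannon, ``Communication in the presence of noise,'' \emph{Proc. IRE}, vol. 37, no. 1, 1949.

\bibitem{Goblick65} T. J. Goblick, ``Theoretical limitations on the transmission of data from analog sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, no. 4, 1965.

\bibitem{Kotelnikov59} V. A. Kotel'nikov, \emph{The Theory of Optimum Noise Immunity}. McGraw-Hill, 1959.

\bibitem{Ziv70} J. Ziv, ``The behavior of analog communication systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 16, no. 5, 1970.

\bibitem{Chen98} B. Chen and G. W. Wornell, ``Analog error-correcting codes based on chaotic dynamical systems,'' \emph{IEEE Trans. Commun.}, vol. 46, no. 7, 1998.

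\bibitem{Vaishampayan03} V. A. Vaishampayan and S. I. R. Costa, ``Curves on a sphere, shift-map dynamics, and error control for continuous alphabet sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 7, 2003.

\bibitem{Santhi06} N. Santhi and A. Vardy, ``Analog codes on graphs,'' arXiv preprint, 2006.

\bibitem{Bhattad10} K. Bhattad and K. R. Narayanan, ``A note on the rate of decay of mean-squared error with SNR for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 1, 2010.

\bibitem{Taherzadeh12} M. Taherzadeh and A. K. Khandani, ``Single-sample robust joint source--channel coding: Achieving asymptotically optimum scaling of SDR versus SNR,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 3, 2012.

\bibitem{Reznic06} Z. Reznic, M. Feder, and R. Zamir, ``Distortion bounds for broadcasting with bandwidth expansion,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 8, 2006.

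\bibitem{Tian11} C. Tian, S. Diggavi, and S. Shamai, ``Approximate characterizations for the Gaussian source broadcast distortion region,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 1, 2011.

\bibitem{Rodrigues12} M. R. D. Rodrigues, ``Multiple-antenna fading coherent channels with arbitrary inputs: Characterization and optimization of the reliable information transmission rate,'' arXiv:1210.6777, 2012.

\bibitem{Guo05} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 4, 2005.

\bibitem{Gunduz08} D. G\"und\"uz and E. Erkip, ``Joint source--channel codes for MIMO block-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 1, 2008.

\bibitem{Whitney35} H. Whitney, ``A function not constant on a connected set of critical points,'' \emph{Duke Math. J.}, vol. 1, no. 4, 1935.

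\bibitem{Stam59} A. J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol. 2, no. 2, 1959.

\bibitem{Hatsell71} C. Hatsell and L. Nolte, ``Some geometric properties of the likelihood ratio,'' \emph{IEEE Trans. Inf. Theory}, vol. 17, no. 5, 1971.

\bibitem{Evans92} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\end{thebibliography}

\end{document}
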